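# From the Dark Metric Back to General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract:** It has been proposed that Dark Matter and Dark Energy could be traded for a **Dark Metric**, the second metric generated by the connection in Palatini $f(R)$ gravity. We test this proposal on all analytic Palatini Lagrangians built from the metric and the symmetric Ricci tensor, Born–Infeld gravity included. We prove that General Relativity with a cosmological constant is the only regular theory of this class whose Cauchy problem is well posed for collisionless matter. Wherever the Dark Metric responds to matter at all, two arbitrarily weak extra streams of dust destroy hyperbolicity. Near the vacuum, four generic streams do so in every theory other than Einstein's, and four is optimal. The ill-posedness is established for exact solutions of the non-linear equations, constraints included, and it persists for smooth distribution functions.

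## 1. Introduction

General Relativity (**GR**) describes galaxies and the cosmic expansion only with the help of Dark Matter (**DM**) and Dark Energy (**DE**). It is natural to ask whether these two ingredients are really geometry in disguise.

Capozziello, De Laurentis, Francaviglia and Mercadante [1] suggested such an answer. In Palatini $f(R)$ gravity the field equations make the connection the Levi-Civita connection of $h=f'g$, where $f'$ is fixed pointwise by the matter. They called $g$ the **Apparent Metric** and $h$ the **Dark Metric**, and they proposed that the mismatch between the two produces what we call DM and DE. The equations for $h$ have Einstein's form, and the choice of $f$ was left to observation.

Here we determine which Dark Metrics are compatible with a well-posed Cauchy problem. We allow any analytic function of the whole symmetric Ricci tensor, so $h$ need not be conformal to $g$. The matter is the one that matters most in a galaxy: free particles whose paths may cross.

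We shall find that $h$ must be a constant multiple of $g$, so that only a cosmological constant survives. No smallness of the couplings can avoid this conclusion, and neither can the cancellation of any number of terms in the curvature expansion.

Before the proofs, we recall where the question stands.

## 2. A look back at the debate

The Dark Metric exists well beyond $f(R)$. In every **Ricci-Based Gravity** the connection is metric, and the equations can be mapped to Einstein's with modified matter [2]. The best known example is Eddington-inspired Born–Infeld (**EiBI**) gravity [3]. The map is a Legendre transformation, an idea that goes back to [4], and it has recently been read as a deformation of matter by its own stress tensor [5]. Palatini theories outside this class generically carry ghosts [6].

Several objections have been raised. Stellar surfaces can be singular, both in $f(R)$ [7] and in EiBI gravity [8]. The induced matter interactions conflict with particle physics unless the couplings are small [9, 10]. These arguments concern particular equations of state or bound particular coefficients. They do not single out GR within the whole class.

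The Cauchy problem has been more controversial. It was argued in [11] to be badly formulated for Palatini $f(R)$. Capozziello and Vignolo then gave sufficient conditions for well-posedness with one perfect fluid or one scalar field [12], and the review [13] saw no reason to expect ill-posedness in general. In EiBI gravity with positive coupling, a single dust just acquires a positive pressure [14]. As far as we know, no theorem has decided the question for the whole class.

The mechanism we use comes from plasma physics. Interpenetrating fluids can suffer a two-stream instability, also in Relativity [15]. The Vlasov–Benney equation, in which the potential equals the density, is ill posed around unstable profiles [16], including any superposition of two or more cold streams [17]. These works are the closest to ours, and Section 7 adapts their method, which is due to Métivier [18].

In our problem, however, the potential has ten components and is an arbitrary non-linear function of the stress tensor. Its effects can cancel, and for three streams they sometimes cancel exactly. The main point of this paper is that they cannot always cancel.

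## 3. One function for all Dark Metrics

We work in four dimensions, with signature $(-+++)$ and $8\pi G=1$, and we write $\gamma=g^{-1}$. The connection $\Gamma$ is symmetric, and $\mathrm{Ric}=(R_{\mu\nu})$ is the symmetric part of its Ricci tensor. The Lagrangian is $\mathcal L(\gamma,\mathrm{Ric})=\sqrt g\,f$, where the scalar $f$ is real analytic on a connected open domain. We call $f$ **affine** if $f=aR+b$, which is GR with a cosmological constant.

As in the field equations of [1], matter couples to $g$ alone. A **stream** consists of a positive scalar density $\rho_a$ and a closed one-form $p_a$, locally $p_a=dS_a$. With $N$ streams the action is

$$\frac12\int\Big[\mathcal L-\sum_a\rho_a\big(\gamma(p_a,p_a)+1\big)\Big]d^4x .\tag{1}$$

Put $\mathfrak h^{\mu\nu}=\partial\mathcal L/\partial R_{\mu\nu}$, $u_a=\gamma p_a$ and $\Theta_{\mu\nu}=\sum_a\rho_a\,p_{a\mu}p_{a\nu}=\sqrt g\,T_{\mu\nu}$. The field equations are

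$$\nabla_\alpha\mathfrak h^{\mu\nu}=0,\qquad \frac{\partial\mathcal L}{\partial\gamma^{\mu\nu}}=\Theta_{\mu\nu},\tag{2}$$

$$\gamma(p_a,p_a)=-1,\qquad \partial_\mu(\rho_au_a^\mu)=0 .\tag{3}$$

Each stream is thus dust falling along geodesics of $g$. The Dark Metric is defined by $\sqrt h\,h^{\mu\nu}=\mathfrak h^{\mu\nu}$, and (2) says that $\Gamma$ is its Levi-Civita connection.

We call a point $(\gamma,\mathrm{Ric})$ **regular** if $h$ has the signature of $g$ and the map $(\gamma,\mathrm{Ric})\mapsto(\mathfrak h,\partial\mathcal L/\partial\gamma)$ has an invertible differential. Every $f=R+O(\mathrm{Ric}^2)$ is regular near $\mathrm{Ric}=0$. For $f(R)$, regularity means that $f'>0$ and that $(Rf'-2f)/f'^3$ has non-zero derivative.

Near a regular point we take the Legendre transform in both arguments:

$$W(\mathfrak h,\Theta)=\mathfrak h\cdot\mathrm{Ric}+\gamma\cdot\Theta-\mathcal L,\qquad \mathrm{Ric}=\frac{\partial W}{\partial\mathfrak h},\qquad\gamma=\frac{\partial W}{\partial\Theta}.\tag{4}$$

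Equations (2) and (3) are then equivalent to the equations for $(h,\rho_a,S_a)$ that follow from

$$\frac12\int\Big[\sqrt h\,R(h)-W-\sum_a\rho_a\Big]d^4x .\tag{5}$$

These consist of (3), with $\gamma$ given by (4), and of $\sqrt h\,G_{\mu\nu}(h)=\partial W/\partial h^{\mu\nu}$. Since $W$ is a scalar density, covariance gives

$$h^{\mu\alpha}\frac{\partial W}{\partial h^{\alpha\nu}}=\gamma^{\mu\alpha}\Theta_{\alpha\nu}+\tfrac12(\gamma\cdot\Theta-W)\,\delta^\mu_\nu .$$

The Einstein equations therefore read

$$\sqrt h\,G^\mu{}_\nu(h)=\sum_a\rho_au_a^\mu p_{a\nu}-\frac12\Big(W+\sum_a\rho_a\Big)\delta^\mu_\nu .\tag{6}$$

The way in which the two metrics separate when the matter changes is measured by the **response**

$$K=\frac{\partial\gamma}{\partial\Theta}=\frac{\partial^2W}{\partial\Theta\,\partial\Theta}.$$

This is a symmetric bilinear form on the ten-dimensional space of symmetric tensors.

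**Lemma 1.** *If, for some $h$, the response vanishes on an open set of $\Theta$, then $f$ is affine.*

*Proof.* There $\gamma$ is locally independent of $\Theta$. By covariance it is invariant under the infinitesimal Lorentz transformations of $h$, so $\gamma=c\,h^{-1}$. Hence $W=c\,h^{\mu\nu}\Theta_{\mu\nu}+c'\sqrt h$, and by covariance this also holds for nearby $h$. Then (4) gives $\mathcal L=\sqrt g\,(aR+b)$ on an open set, and analyticity extends this to the whole domain. ∎

A **state** is a set of values of $(h,\rho_a,p_a)$ at one regular point, with $\gamma(p_a,p_a)=-1$ and all $u_a$ future directed. States are freely parametrized by $h$ and the covectors $w_a=\sqrt{\rho_a}\,p_a$. Indeed $\Theta=\sum w_aw_a$ determines $\gamma$, and then $\rho_a=-\gamma(w_a,w_a)$. We write $ww$ for $w\otimes w$.

Every state with $N\ge1$ has a **rest frame**. The form $\Theta$ is positive on causal vectors, so it attains a minimum on the unit hyperboloid. The minimizer is an eigenvector of $\gamma\Theta$ with negative eigenvalue, while the other eigenvalues are non-negative. This eigenvector is therefore simple and depends continuously on the state. We denote its $g$-dual covector by $\nu_0$.

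## 4. What happens when streams cross?

The right-hand side of (6) contains no derivatives of $\rho_a$ or $p_a$. The characteristics of the matter are therefore found at fixed $h$, as Section 7 will confirm.

Take variations $\delta\rho_a=r_a$ and $\delta p_a=\sigma_ak$, where $k$ is a covector. Write $\omega_a=k\cdot u_a$ and $k^2=\gamma(k,k)$, and let $\odot$ be the symmetrized product. The second derivative of $W+\sum\rho_a$ in this direction is

$$Q_k=K[\delta\Theta,\delta\Theta]+\sum_a\big(4\omega_ar_a\sigma_a+2\rho_ak^2\sigma_a^2\big),\qquad \delta\Theta=\sum_a\big(r_a\,p_ap_a+2\rho_a\sigma_a\,k\odot p_a\big).\tag{7}$$

With $\delta\gamma=K\delta\Theta$, the stationary points of $Q_k$ satisfy

$$2\omega_a\sigma_a+\delta\gamma(p_a,p_a)=0,\qquad \omega_ar_a+\rho_ak^2\sigma_a+\rho_a\,\delta\gamma(k,p_a)=0 .\tag{8}$$

This is the principal part of the linearization of (3). The **characteristic polynomial** is $P(k)=\det Q_k$, homogeneous of degree $2N$. In GR it is a multiple of $\prod\omega_a^2$.

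We call a state

- **admissible** if $\nu_0$ is timelike also for $h$ and $P(\nu_0)\ne0$, so that the Cauchy problem can be formulated in the rest frame;
- **unstable** if for every $g$-timelike covector $\nu$ there is a real $k$ such that $z\mapsto P(k+z\nu)$ is not identically zero and has a non-real root.

An unstable state is non-hyperbolic for every choice of time.

By (7), adding a stream of zero density multiplies $P$ by $-4\omega^2$, with $\omega=k\cdot u$ for the new stream. Admissibility is therefore preserved when sufficiently weak streams are added.

All the instabilities below come from the polynomial

$$D(x_1,x_2)=(x_1^2-b_{11})(x_2^2-b_{22})-b_{12}^2 ,\tag{9}$$

where $(b_{ab})$ is a real symmetric matrix.

**Lemma 2.** *Consider states depending on $\mu>0$, with $g_\mu\to g$ as $\mu\to0$, and two distinct future unit vectors $\bar u_1,\bar u_2$ of $g$. Suppose that, for a real covector $k_0$ and constants $c_\mu$,*

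$$c_\mu P_\mu(k_0+\mu l)\longrightarrow D(l\cdot\bar u_1,\,l\cdot\bar u_2)$$

*locally uniformly in the complex covector $l$. If $b_{12}\neq0$, the states are unstable for all small $\mu$.*

*Proof.* Let $\alpha_1,\alpha_2>0$. We first find real $y_1,y_2$ such that $D(y_1+\alpha_1z,\,y_2+\alpha_2z)$ has a non-real root.

If $b$ is not positive semidefinite, take $y=0$. The roots in $z^2$ are the eigenvalues of $b_{ab}/(\alpha_a\alpha_b)$, and one of them is negative.

If $b$ is positive semidefinite, then $b_{11},b_{22}>0$. Take $y_1=-\sqrt{b_{11}}$ and $y_2=\sqrt{b_{22}}$. The polynomial becomes

$$\alpha_1^2\alpha_2^2\,z^2(z-z_1)(z+z_2)-b_{12}^2,\qquad z_a=2\sqrt{b_{aa}}/\alpha_a>0 .$$

It is negative on $[-z_2,z_1]$, and its derivative does not vanish outside this interval. So it has exactly two real roots, both simple, and two non-real ones.

Now suppose that instability fails for a sequence $\mu_j\to0$, in timelike directions $\nu_j$. After normalizing and passing to a subsequence, $\nu_j$ tends to a non-zero causal covector $\nu$ with $\alpha_a=\nu\cdot\bar u_a>0$. Choose a real $l$ with $l\cdot\bar u_a=y_a$. By Hurwitz's theorem, $P_{\mu_j}(k_0+\mu_jl+\mu_jz\nu_j)$ is non-zero and has a non-real root for large $j$. This is a contradiction. ∎

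## 5. Can the Dark Metric hide from two weak streams?

Fix an admissible state. Two weak streams added to it will interact through the response, screened by the matter already present. We must show that this screened interaction cannot vanish identically.

Let $\mathcal O$ be the set of real spacelike covectors $k$ with $P(k)\neq0$ and all $\omega_a\neq0$. It is open and non-empty. For $k\in\mathcal O$ and a symmetric tensor $X$, replace $\delta\Theta$ by $X+\delta\Theta$ in (7). Let $K_k[X,X]$ be the value of the resulting expression at its unique stationary point in $(r_a,\sigma_a)$.

The form $K_k$ is the **screened response**. At the stationary point, (8) holds with

$$\delta\gamma=K(X+\delta\Theta)=K_kX .$$

If $K_kX=0$, then (8) gives $\sigma_a=r_a=0$, and so $KX=0$. Conversely, if $KX=0$ then $r_a=\sigma_a=0$ is the stationary point. Thus $K_k$ and $K$ have the same kernel. Being symmetric, they also have the same image $E$, which is independent of $k$.

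**Lemma 3.** *If $K\neq0$, there are $k\in\mathcal O$ and distinct unit timelike covectors $\bar p_\pm$, orthogonal to $k$, such that $K_k[\bar p_+\bar p_+,\bar p_-\bar p_-]\neq0$.*

*Proof.* Suppose not. The tensors $pp$, with $p$ unit timelike and orthogonal to $k$, span the six-dimensional space $\mathcal T(k)$ of symmetric tensors transverse to $k$. Its annihilator is the four-dimensional space of pure-gauge waves

$$\mathcal G(k)=\{k^\sharp\odot\xi:\ \xi\text{ a vector}\},\qquad k^\sharp=\gamma k .$$

By assumption and continuity, $K_k$ vanishes on $\mathcal T(k)\times\mathcal T(k)$. That is, $K_k\mathcal T(k)\subset\mathcal G(k)\cap E$.

Put $d(k)=\dim(\mathcal G(k)\cap E)$. The space $\mathcal T(k)\cap\ker K$ is the annihilator of $\mathcal G(k)+E$, so it has dimension $6-\dim E+d(k)$. Hence $K_k\mathcal T(k)$ has dimension $\dim E-d(k)$, and the inclusion gives

$$\dim E\le 2\,d(k)\qquad\text{for all }k\in\mathcal O .\tag{10}$$

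In particular $\dim E\le8<10$. The products $k_1^\sharp\odot k_2^\sharp$ with $k_1,k_2\in\mathcal O$ span all symmetric tensors. So there is a non-empty open set of independent pairs whose product is not in $E$.

For such a pair, $\mathcal G(k_1)\cap\mathcal G(k_2)$ is the line spanned by the product. The subspaces $E\cap\mathcal G(k_1)$ and $E\cap\mathcal G(k_2)$ then meet only at zero, and by (10) they span $E$.

Every $Y\in E$ therefore satisfies $Y(\alpha,\alpha)=0$ for each covector $\alpha$ that annihilates $k_1^\sharp$ and $k_2^\sharp$. As the pair varies, these covectors fill an open set. Hence $E=0$, contradicting $K\ne0$. ∎

**Theorem 1.** *Let an admissible state with $K\neq0$ be given. There are unit timelike covectors $\bar p_\pm$ such that adding the two streams $w_\pm=\sqrt\delta\,\bar p_\pm$ gives an admissible unstable state for all small $\delta>0$.*

*Consequently, if $f$ is not affine, every admissible state can be made unstable by adding at most six arbitrarily weak streams.*

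*Proof.* Take $k_0$ and $\bar p_\pm$ from Lemma 3. The new streams change $\gamma$, $K$ and the old $\rho_a,p_a$ by $O(\delta)$. Moreover $\rho_\pm=\delta+O(\delta^2)$ and $p_\pm=\bar p_\pm+O(\delta)$. For $k=k_0+\sqrt\delta\,l$ we get

$$\omega_\pm=\sqrt\delta\,x_\pm+O(\delta),\qquad x_\pm=l\cdot\bar u_\pm .$$

Rescale $(r_a,\sigma_a)=\delta(\bar r_a,\bar\sigma_a)$ for the old streams, and put $r_\pm=\delta\bar r_\pm$, $\sigma_\pm=\sqrt\delta\,\bar\sigma_\pm$. Then $\delta^{-2}Q_k$ converges, locally uniformly in $l$, to

$$K[X+\delta\bar\Theta,X+\delta\bar\Theta]+\sum_{\rm old}\big(4\omega_a\bar r_a\bar\sigma_a+2\rho_ak_0^2\bar\sigma_a^2\big)+\sum_\pm\big(4x_\pm\bar r_\pm\bar\sigma_\pm+2k_0^2\bar\sigma_\pm^2\big).$$

Here $X=\sum_\pm\bar r_\pm\,\bar p_\pm\bar p_\pm$, while $\delta\bar\Theta$ and $\omega_a$ refer to the old streams at $k_0$.

Eliminate the old variables and $\bar\sigma_\pm$. This factors a non-zero constant out of the determinant and leaves

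$$K_{k_0}[X,X]-\frac{2}{k_0^2}\sum_\pm x_\pm^2\,\bar r_\pm^2 .$$

The determinant of this form is a non-zero multiple of (9), with $b_{ab}=\frac12k_0^2\,K_{k_0}[\bar p_a\bar p_a,\bar p_b\bar p_b]$ for $a,b=\pm$. The off-diagonal entry is non-zero, so Lemma 2 applies with $\mu=\sqrt\delta$.

For the last statement, four weak streams with independent momenta move $\Theta$ through an open set. By Lemma 1 they can be chosen so that $K\neq0$. We then add two more. ∎

This argument uses neither a vacuum nor an expansion in the curvature. It applies to every regular branch of the theory.

## 6. How many streams, then?

Near the vacuum we can give the exact number. Suppose that the theory has a **regular vacuum**, meaning a regular point with $\mathrm{Ric}=\Lambda g$ and $\Theta=0$. There $h$ is a positive multiple of $g$, and by a choice of the unit of mass we take $h=g$. Then

$$W=2\Lambda\sqrt h+h^{\mu\nu}\Theta_{\mu\nu}+\sqrt h\,F(\theta),\qquad\theta^\mu{}_\nu=h^{\mu\alpha}\Theta_{\alpha\nu}/\sqrt h,\tag{11}$$

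where $F=\sum_{n\ge2}F_n$ and $F_n$ is homogeneous of degree $n$. By Lemma 1, $F=0$ only if $f$ is affine.

Each $F_n$ is Lorentz invariant. It is therefore a polynomial in the elementary symmetric functions $e_1,\dots,e_4$ of the eigenvalues of $\theta$. Let $N_*$ be the least $N\ge2$ such that some monomial of $F$ involves only $e_1,\dots,e_N$. Clearly $N_*\le4$.

**Theorem 2.** *Let $f$ be non-affine, with a regular vacuum.*

*(a) If $N\ge N_*$, then for an open dense set of positive numbers $\bar\rho_a$ and unit timelike covectors $\bar p_a$, the $N$-stream states $w_a=\sqrt{\delta\bar\rho_a}\,\bar p_a$ are admissible and unstable for all small $\delta>0$.*

*(b) If $2\le N<N_*$, the $N$-stream equations for $(h,\rho_a,p_a)$ near the vacuum are exactly those of GR.*

*(c) Each of the values $N_*=2,3,4$ occurs.*

*Proof.* Take $h=\eta$ at the point considered, and put $\Phi(\rho,p)=F(\sum_a\rho_ap_ap_a)$. On tensors of rank at most $N$ we have $e_j=0$ for $j>N$. On diagonal tensors of rank $N$, the functions $e_1,\dots,e_N$ are algebraically independent. So, for $N\ge2$, the function $\Phi$ vanishes identically exactly when $N<N_*$. In that case (5) is the Einstein–dust action, which proves (b).

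For (a), let $\Phi_n$ be the first term of $\Phi$ that does not vanish identically. It is a polynomial, homogeneous of degree $n\ge2$ in $\rho$. Put $H_{ab}=\partial^2\Phi_n/\partial\rho_a\partial\rho_b$.

We claim that $H_{12}$ does not vanish identically for unit $p_a$. If it did, it would vanish for all $p_a$, because a rescaling of $p_a$ can be absorbed in $\rho_a$. By symmetry all mixed derivatives would vanish, and so

$$\Phi_n=\sum_a\rho_a^n\,F_n(p_ap_a).$$

Taking $p_1=p_2=p$ and the other densities zero gives

$$(\rho_1+\rho_2)^nF_n(pp)=(\rho_1^n+\rho_2^n)F_n(pp).$$

Hence $F_n(pp)=0$ and $\Phi_n=0$, a contradiction.

By analyticity, the following conditions then define an open dense set: $H_{12}(\bar\rho,\bar p)\ne0$, $\bar p_1\ne\bar p_2$, and no other $\bar p_c$ lies in the plane of $\bar p_1,\bar p_2$. Choose $k_0$ orthogonal to $\bar p_1$ and $\bar p_2$ but to no other $\bar p_c$. It is spacelike.

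We have $\rho_a=\delta\bar\rho_a(1+O(\delta))$, and $p_a$ is a scalar multiple $1+O(\delta)$ of $\bar p_a$. Since $Q_k$ is the second derivative of $W+\sum\rho_a$, it involves $F$ only through $\Phi$:

$$\begin{aligned}Q_k={}&\sum_a\big(4\eta(k,p_a)r_a\sigma_a+2\rho_a\eta(k,k)\sigma_a^2\big)+\delta^{n-2}\sum_{a,b}\big(H_{ab}+O(\delta)\big)r_ar_b\\&+O(\delta^{n-1}|r||\sigma|)+O(\delta^n|\sigma|^2).\end{aligned}$$

Put $\mu=\delta^{(n-1)/2}$ and $k=k_0+\mu l$. Rescale $\sigma_a=\mu\bar\sigma_a$ for all streams, $r_a=\delta\bar r_a$ for $a=1,2$, and $r_c=\delta\mu\bar r_c$ for $c\geq3$. With $x_a=\eta(l,\bar p_a)$, the form $\delta^{-n}Q_k$ converges to

$$\sum_{a,b\le2}H_{ab}\bar r_a\bar r_b+\sum_{a\le2}\big(4x_a\bar r_a\bar\sigma_a+2\bar\rho_ak_0^2\bar\sigma_a^2\big)+\sum_{c\ge3}\big(4\eta(k_0,\bar p_c)\bar r_c\bar\sigma_c+2\bar\rho_ck_0^2\bar\sigma_c^2\big).$$

The last sum is non-degenerate and decouples. Eliminating $\bar\sigma_1,\bar\sigma_2$ gives (9) with

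$$b_{ab}=\tfrac12k_0^2\sqrt{\bar\rho_a\bar\rho_b}\;H_{ab},\tag{12}$$

and Lemma 2 applies. The states are admissible because $g\to h$ and $P(\nu_0)$ tends to a non-zero multiple of $\prod(\nu_0\cdot\bar u_a)^2$.

For (c), take $\Lambda=0$ and let $F$ be a non-zero multiple of $e_N$, with $N=2,3,4$. At $\Theta=0$ the $\mathfrak h\mathfrak h$ block of the Hessian of $W$ vanishes and the mixed block is invertible. The inverse Legendre transform therefore gives an analytic covariant Lagrangian, with a regular vacuum and $N_*=N$. ∎

It is easy to read the leading term of $F$ from the Lagrangian. The transform of $\mathcal L_t=\mathcal L(\gamma,t\,\mathrm{Ric})/t$ is $W_t=W(\mathfrak h,t\Theta)/t$, and $\partial_tW_t=-\partial_t\mathcal L_t$ at corresponding points. If $f=R+f_n+\dots$, with $f_n$ of degree $n\geq 2$, the lowest order in $t$ gives

$$F_n(\theta)=-f_n\big(\theta-\tfrac12(\operatorname{tr}\theta)\,\mathbb 1\big).$$

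The theory with $F=c\det\theta$ thus begins as

$$f=R-c\det\big(R^\mu{}_\nu-\tfrac12R\,\delta^\mu_\nu\big)+\dots$$

For up to three streams its equations for $(h,\rho_a,p_a)$ are Einstein's. A generic fourth stream makes it non-hyperbolic at low density.

At the other extreme, let $f=R+c_1R^2+c_2R_{\mu\nu}R^{\mu\nu}+\dots$ with $(c_1,c_2)\neq(0,0)$. Then $N_*=2$ and

$$H_{ab}=-2c_1-2c_2\,(\bar p_a\cdot\bar p_b)^2 .$$

EiBI gravity has $c_1=\kappa/4$ and $c_2=-\kappa/2$, so $H_{12}$ never vanishes. *Any* two sufficiently dilute streams with different velocities are unstable, for either sign of $\kappa$.

For a single stream, (12) gives the squared sound speed $\kappa\rho/4$, in agreement with [14]. For two streams of density $\rho$ and velocities $\pm v$, with $\kappa>0$, the root $x^2=b_{11}-b_{12}$ describes a wave transverse to the motion. To leading order in $\kappa\rho$, it grows at the rate

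$$|k|\,v\,\sqrt{\frac{2\kappa\rho}{1-v^2}} .$$

## 7. The Cauchy problem revisited

One might still hope that the complex characteristics are removed by the constraints, by non-linear effects or by a small velocity dispersion. We now exclude all three.

Our observable is the non-metricity $\nabla g$, which measures the difference between the connections of the two metrics. We take its norm in the Riemannian metric $g+2\nu_0\nu_0$, so that $|\nabla g|$ is a scalar.

**Theorem 3.** *Let an admissible unstable state be given. There is a smooth, spatially homogeneous solution of (2) and (3) on $[0,T]\times\mathbb T^3$ with this state at $t=0$. There is also a sequence of smooth exact solutions on $[0,t_j]\times\mathbb T^3$, with $t_j\to0$, whose Cauchy data converge in $C^\infty$ to the homogeneous ones, while*

$$\sup_{t=t_j}|\nabla g|\longrightarrow\infty .$$

*The same holds for Vlasov matter with smooth distribution functions, around a homogeneous solution in which each stream has been given a sufficiently small velocity spread.*

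Thus the data do not determine the solution continuously, however many derivatives one is prepared to lose.

*Proof.* **Step 1: a first-order system.** Choose coordinates with $h=\eta$ at the given state and $dt$ proportional to $\nu_0$. After a rotation of the axes, $P(dx-\lambda\,dt)=0$ for a non-real $\lambda$, where $x=x^1$.

Consider fields depending only on $(t,x)$, with $p_{a2}$ and $p_{a3}$ constant. Put $n_a=\rho_au_a^0$, $q_a=p_{a1}$ and $U=(n_a,q_a)$.

We solve $\gamma(p_a,p_a)=-1$ and $\rho_au_a^0=n_a$ for $(\rho_a,p_{a0})$. Their linearization is (8) with $k=dt$, and it is invertible because $P(dt)\neq0$. Hence $\rho_a$, $p_{a0}$ and $\gamma$ are analytic functions of $(U,h)$. The remaining matter equations, including $dp_a=0$, become

$$\partial_tU+\partial_xJ(U,h)=0,\qquad J=(\rho_au_a^1,\,-p_{a0}).$$

Let $A=\partial J/\partial U$ at the given state. A non-zero solution of (8) with $k=dx-\lambda\,dt$ satisfies $\delta J=\lambda\,\delta U$. It has $\delta U\ne0$ by the invertibility just used. So $A$ has a non-real eigenvalue. From now on $\lambda$ is an eigenvalue with the largest imaginary part $\beta_0>0$, and $r$ is a corresponding eigenvector.

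The streams feel one another only through $\gamma$. Hence

$$A=A^0+B\,\gamma_U,\qquad\gamma_U=\partial\gamma/\partial U,$$

where $A^0$ is the matrix of test dust in a fixed metric and $B$ is the derivative of the test-dust flux with respect to $\gamma$. The eigenvalues of $A^0$ are the real speeds $u_a^1/u_a^0$. It follows that

$$\gamma_U\,r\neq0 .\tag{13}$$

In harmonic coordinates for $h$, equation (6) sets $h^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}$ equal to an analytic function of $(h,\partial h,U)$. For $Z=(U,h,\partial_th,\partial_xh)$ we obtain an analytic system

$$\partial_tZ+\mathcal A(Z)\,\partial_xZ=\mathcal B(Z).\tag{14}$$

The matrix $\mathcal A$ is block diagonal. One block is $\partial J/\partial U$, and the other has real eigenvalues.

By the covariance of (5), the source in (6) is conserved whenever the matter equations hold. The standard propagation of the harmonic gauge [19] therefore applies. A smooth solution of (14) solves the full equations if its data satisfy the constraints and the gauge condition.

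**Step 2: the constraints.** At $t=0$ take $h=\eta$ and write $\chi_{ij}=\frac12\partial_th_{ij}$. The gauge condition fixes $\partial_th_{0\mu}$ linearly in terms of $\chi$. By (6), the constraints are

$$\partial_x(\chi_{22}+\chi_{33})=j_1,\qquad-\partial_x\chi_{1i}=j_i\ \ (i=2,3),\qquad(\operatorname{tr}\chi)^2-\chi_{ij}\chi_{ij}=2\mathcal E(U),$$

where $j_i=\sum n_ap_{ai}$ and $\mathcal E$ is analytic. Suppose that $U$ is periodic and the $j_i$ are small with zero mean. Using primitives of zero mean, a solution is

$$\chi_{22}=\chi_{33}=1+\tfrac12\!\int\! j_1\,dx,\qquad\chi_{1i}=-\!\int\! j_i\,dx\ \ (i=2,3),\qquad\chi_{23}=0,$$

$$\chi_{11}=\frac{\mathcal E-\chi_{22}^2+\chi_{12}^2+\chi_{13}^2}{2\chi_{22}} .$$

The given state $U_0$ has $j_i=0$, because we are in its rest frame. It yields constant data $Z_0$ and the homogeneous solution $Z^0(t)$.

Now let $M\geq1$ and $1/\varepsilon$ be integers, put $\varphi=x/\varepsilon$, and take

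$$U|_{t=0}=U_0+\varepsilon^M\operatorname{Re}(re^{i\varphi})+c\,\varepsilon^{2M}e .\tag{15}$$

Here $e$ shifts every $q_a$ by one. The constant $c$, independent of $\varepsilon$, is chosen so that $j_1$ has zero mean, which is possible because $\sum n_a>0$. The means of $j_2$ and $j_3$ vanish automatically. The resulting data satisfy the constraints and differ from $Z_0$ by $O(\varepsilon^{M-m})$ in $C^m$.

**Step 3: existence.** Put $s=t/\varepsilon$, $v=Z-Z^0(t)$ and $\mathcal A_0=\mathcal A(Z_0)$. Then

$$\partial_sv+\mathcal A_0\partial_\varphi v=\mathcal N(v):=\big[\mathcal A_0-\mathcal A(Z^0+v)\big]\partial_\varphi v+\varepsilon\big[\mathcal B(Z^0+v)-\mathcal B(Z^0)\big].$$

Define $\beta>\beta_0$, $L$ and $s_*$ by

$$\Big(M-\frac12\Big)\Big(1-\frac{\beta_0}\beta\Big)=\frac14,\qquad e^L=\varepsilon^{1/2-M},\qquad s_*=\frac{L-1}\beta .$$

For $v=\sum v_m(s)e^{im\varphi}$ and $\langle m\rangle=\max(|m|,1)$, set

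$$\|v\|_\ell=\sum_m\langle m\rangle^\ell\sup_{0\le s\le s_*}e^{(L-\beta s)\langle m\rangle}|v_m(s)|,\qquad \ell=0,1 .$$

Below, constants may depend on $M$ but not on $\varepsilon$.

Since $\langle m\rangle$ is subadditive and $L-\beta s\ge1$, both norms are submultiplicative up to a constant. Multiplication by a bounded function of $s$ is bounded as well. By (15) and the formulas for $\chi$, the data satisfy $\|v(0)\|_1\le C\varepsilon^{1/2}$.

Expand $\mathcal A$ and $\mathcal B$ in power series and use $Z^0-Z_0=O(\varepsilon s_*)$. For $v,v'$ in a ball of radius $C'\varepsilon^{1/2}$ for $\|\cdot\|_1$, this gives

$$\|\mathcal N(v)-\mathcal N(v')\|_0\le C\big(\varepsilon s_*+\varepsilon^{1/2}\big)\|v-v'\|_1\le C\varepsilon^{1/2}\|v-v'\|_1 .$$

Fix $\beta_1$ between $\beta_0$ and $\beta$. The spectrum of $\mathcal A_0$ lies in $|\operatorname{Im}z|\le\beta_0$, so Cauchy's formula gives

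$$|e^{-ims\mathcal A_0}|\le Ce^{\beta_1|m|s}.$$

The linear evolution $v^{\rm lin}$ of the data therefore satisfies $\|v^{\rm lin}\|_1\le C\varepsilon^{1/2}$. Moreover

$$\int_0^se^{-(\beta-\beta_1)\langle m\rangle(s-s')}\,ds'\le\frac1{(\beta-\beta_1)\langle m\rangle},$$

so the Duhamel integral is bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$. For small $\varepsilon$, the contraction principle gives a solution on $[0,s_*]$ with

$$\|v\|_1\le C\varepsilon^{1/2},\qquad\|v-v^{\rm lin}\|_1\le C\varepsilon .\tag{16}$$

It is analytic in $\varphi$, and smooth in $s$ by the equation.

**Step 4: growth.** The first Fourier coefficient of the $U$-component of $v^{\rm lin}$ is exactly $\frac12\varepsilon^Me^{-i\lambda s}r$. By the choice of $\beta$,

$$\varepsilon^Me^{\beta_0s_*}=e^{-\beta_0/\beta}\,\varepsilon^{3/4}.$$

The $h$-component of $v$ vanishes initially and its time derivative is $O(\varepsilon^{1/2})$, so it is $O(\varepsilon)$. With (16), the perturbation of $\gamma$ is therefore $\gamma_U$ applied to the $U$-component of $v^{\rm lin}$, up to $O(\varepsilon)$.

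By (13), its first Fourier coefficient at $s_*$ has size at least $c'\varepsilon^{3/4}$, with $c'>0$. Hence

$$\sup|\partial_x\gamma|\ge c'\varepsilon^{-1/4}\qquad\text{at }t=\varepsilon s_*=O(\varepsilon|\log\varepsilon|).$$

The connection stays bounded, since $\partial h$ is part of $Z$, and $g$ and $\nu_0$ stay close to their initial values. So $\sup|\nabla g|$ obeys the same lower bound with another constant. Taking $M=j+1$ and then $\varepsilon=\varepsilon_j$ small enough proves the theorem for streams.

**Step 5: smooth distributions.** We decompose the distribution into layers, as in [17]. Replace each stream by a family labelled by $b$ in the closed unit ball $\mathbb B\subset\mathbb R^3$. The layers have the same $n_a$, spatial momenta $p_{ai}+\varsigma b_i$ and weight $\psi(b)\,d^3b$. The function $\psi\ge0$ is smooth and even, has unit integral, and is supported inside the ball.

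Sums over streams now include the integral over $b$, and we still have $j_i=0$. The unknown $U$ takes values in the Banach space $C^0(\mathbb B)^{2N}$.

At $\varsigma=0$ the linearized equations split into two parts. On functions constant in $b$ they are those of Step 1. On functions of zero $\psi$-mean they have $\delta\Theta=0$ and are those of test dust.

The implicit function theorem of Step 1 therefore holds in the Banach space for small $\varsigma$. It gives a bounded operator $A(\varsigma)$ that is norm continuous in $\varsigma$. The spectrum of $A(0)$ is finite, and its non-real points are eigenvalues of finite multiplicity. Spectra are upper semicontinuous and finite systems of isolated eigenvalues are stable [20, Ch. IV, §3]. So for small $\varsigma$ the largest imaginary part in the spectrum of $A(\varsigma)$ is positive and is attained at an eigenvalue.

The operator $A^0$ acts pointwise in $b$ and has real spectrum. The eigenvector thus satisfies $r=(\lambda-A^0)^{-1}B\gamma_Ur$, so it is smooth in $b$ and obeys (13). Steps 2–4 use only norms and convergent power series, and they apply unchanged.

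For fixed $\varsigma>0$ and small $\varepsilon$, the map from $b$ to the initial spatial momentum is a diffeomorphism onto its image. The initial distribution functions are then smooth and converge in $C^\infty$. Each layer conserves mass and follows geodesics of the smooth metric $g$. Their superposition is therefore the solution of the Vlasov equation with these data, and it is smooth. ∎

## 8. Dark or predictable… but not both

The Einstein–Vlasov system is locally well posed, with continuous dependence on the data [19, 21]. For analytic Ricci-Based Gravities in four dimensions, at regular points, we may now conclude:

1. If $f$ is affine, the Dark Metric is a constant multiple of the apparent one, and the Cauchy problem for collisionless matter is well posed.
2. If $f$ is not affine, every admissible state is arbitrarily close to states at which this problem is ill posed. Where the response is non-zero, two weak extra streams suffice.
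3. Near a regular vacuum, generic dilute states with $N_*$ or more streams are already ill posed, with $N_*\le4$. This bound cannot be lowered.

The results have limits. We do not claim that every distribution is unstable, and a thermal one may well be stable. We say nothing about irregular points, about matter coupled to the connection, or about theories with additional propagating fields. Nor do we exclude using these Lagrangians as effective theories with a short-distance cutoff. Since the growth rate is proportional to the wave number, their predictions for unstable states would then depend on that cutoff.

Within these limits, the proposal of [1] has a definite answer. To imitate DM, or any DE other than a cosmological constant, the Dark Metric must separate from the apparent one by an amount that depends on the matter. That dependence is the response $K$, and wherever $K\neq0$ crossing streams can make the equations ill posed.
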